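\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hf}{\tfrac12}
\newcommand{\pa}{\partial}
\newcommand{\tP}{\tilde P}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\begin{document}

\begin{center}
{\LARGE\sf The Kosterlitz--Thouless Flow to All Orders\\[1ex]
from Polchinski's Renormalization Group Equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Polchinski's renormalization group (RG) equation for the two-dimensional
periodic scalar field is studied at the Coleman point to all orders in the
couplings. The gradient expansion is not truncated, and the regulator is any
smooth, rapidly decreasing function. We settle (i) the scheme dependence of
the non-linear flow and (ii) the role of the field-dependent wave-function
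renormalization. All couplings, the latter included, become functions of two
marginal ones. We prove that these two obey, up to a change of coordinates,
the rational flow proposed by Al.~Zamolodchikov. The proof constructs an RG
invariant from the derivatives of vortex operators and assumes no
integrability. It follows that the canonical form of the Kosterlitz--Thouless
flow terminates: $\dot{\tilde u}=-\tilde uv$,
$\dot v=-\tilde u^2(1+\frac32v-\frac14v^3)$. Of its infinitely many universal
coefficients only the first was known.
\end{abstract}

\section{Introduction}

The Kosterlitz--Thouless flow \cite{K} of the sine-Gordon model has been
computed to two loops \cite{AGG,BH}, and its leading order is under rigorous
control for the lattice Coulomb gas \cite{Falco}. N\'andori, Sailer,
Jentschura and Soff \cite{NSJS} studied it with Polchinski's equation
\cite{Pol} at next-to-leading order in the gradient expansion. At the linear
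level they recovered the Coleman point and found the field-dependent
wave-function renormalization irrelevant. Their non-linear terms depended on
the regulator and did not reproduce the Coulomb-gas flow. Later functional RG
studies obtained that flow, either within truncations \cite{NNPS,DD} or up to
cubic order in the couplings \cite{OS}.

Two things are known beyond two loops. First, Pelissetto and Vicari
\cite{PV} (see also \cite{Raju}) reduced the flow to the canonical form
\begin{equation}\label{PV}
\dot{\tilde u}=-\tilde uv,\qquad \dot v=-\tilde u^2\,[1+vf(v^2)],\qquad
f(v^2)=b_0+b_1v^2+\dots
\end{equation}
All the $b_n$ are universal. They found $b_0=3/2$ and left the others open,
noting that $b_1$ calls for a four-loop calculation. Second, closed flow
equations have been proposed. Those of Al.~Zamolodchikov \cite{AlZ,Luk} rest
on the integrable description of the model, in particular of its massless
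flows \cite{FSZ}. An equivalent form was conjectured from current algebra
\cite{GLM,BL01,LRS}, although the same conjecture fails at four loops for
current algebras of level zero \cite{LW}. We know of no derivation of these
equations from the RG transformation of a theory with a cut-off.

In this work we prove the following for every smooth, rapidly decreasing
regulator. All statements concern formal power series in the couplings.
\begin{itemize}
\item[(A)] The untruncated flow approaches an invariant surface with two
coordinates $(u,w)$. The line $u=0$ consists of Gaussian fixed points with
$8\pi/\beta^2=1+w$.
\item[(B)] The flow on this surface has a first integral $Q(u,w)$ with
$Q(0,w)=w^2$.
\item[(C)] A change of couplings that fixes the Gaussian line turns this flow
into Zamolodchikov's,
\begin{equation}\label{Zam}
\dot{\bar u}=\frac{2\bar u\bar w}{1+\bar w},\qquad
\dot{\bar w}=\frac{2\bar u^2}{1+\bar w}.
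\end{equation}
\item[(D)] In (\ref{PV}), $b_0=3/2$, $b_1=-1/4$, and $b_n=0$ for all $n\ge2$.
\end{itemize}
The construction in (A) adapts the running coupling expansion of
Wieczerkowski \cite{Wie}. The main step is (B). It is inspired by the
non-local currents of Bernard and LeClair \cite{BL91}, whose spin is tied to
the RG invariant (see also \cite{LRS}), and by A.~B.~Zamolodchikov's method of
counting operators \cite{ABZ}. No result of these papers is assumed.

\section{The sine-Gordon model and its vortices}

We write the sine-Gordon action in terms of the angle $\theta=\beta\phi$,
\[
\int d^2x\Big[\frac{1+w}{16\pi}(\pa\theta)^2+{\rm const}\cdot u\cos\theta\Big],
\qquad 1+w=\frac{8\pi}{\beta^2}.
\]
Its expansion in $u$ is the Coulomb gas. We expand in both $u$ and $w$, so the
period stays equal to $2\pi$ and the field is never rescaled.

The idea behind (B) is the following. Consider a vortex around which $\theta$
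winds by $4\pi$, dressed with $e^{iq\theta}$. In the free theory it is
holomorphic or antiholomorphic when $q=\pm\hf(1+w)$, so one of its derivatives
vanishes. The interaction mixes only charges that differ by integers. Hence
$s$ in $q=s\pm\hf$ is not renormalized. The values of $s$ at which the
derivatives of the two vortices become linearly dependent should therefore be
RG invariants, and they equal $\pm w/2$ at $u=0$. Section~\ref{sec:inv} turns
this into a proof.

\section{Polchinski's RG equation}

Let $K(z)$ be real and smooth on $[0,\infty)$, rapidly decreasing with all its
derivatives, and $K(0)=1$. Let $\rho(x)$ have the Fourier transform $K(p^2)$.
In units of the running cut-off $k$ the free propagator is $8\pi K/p^2$. In
position space we use
\begin{equation}\label{C}
C=-4\,\rho*\ln|x|,\qquad
\Gamma=x\cdot\pa C+4=4\int_{|y|>|x|}\rho(y)\,d^2y,\qquad
\hat\Gamma=-16\pi K'(p^2).
\end{equation}
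Both $\Gamma$ and $C+4\ln|x|$ decrease rapidly at infinity, together with
their derivatives. Define
\[
\Delta_\Gamma=\iint\Gamma(x-y)\frac{\delta^2}{\delta\theta(x)\delta\theta(y)},
\qquad
\{F,G\}=\iint\Gamma(x-y)\frac{\delta F}{\delta\theta(x)}
\frac{\delta G}{\delta\theta(y)},
\]
and define $\Delta_C$ likewise. Dilations act by
$e^{t\cD}F[\theta]=F[\theta(e^{-t}\cdot)]$. Translations act by
$\tau_xF[\theta]=F[\theta(x+\cdot)]$ and have generators $P_\mu$. With
$t=\ln(\Lambda/k)$, Polchinski's equation for the interaction $S$ reads
\begin{equation}\label{pol}
\pa_tS=HS-\hf\{S,S\},\qquad H=\cD+\hf\Delta_\Gamma .
\end{equation}
We shall use the elementary identities
\begin{equation}\label{ids}
H(FG)=(HF)G+F\,HG+\{F,G\},\quad [H,P_\mu]=-P_\mu,\quad
[\cD,\Delta_C]=\Delta_{x\cdot\pa C}.
\end{equation}
Write $S=IF:=\int d^2x\,\tau_xF$ with a density $F$. Since $HI=I(H+2)$,
Eq.~(\ref{pol}) follows from
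\begin{equation}\label{dens}
\pa_tF=(H+2)F-\hf\{F,IF\}.
\end{equation}

\section{Periodicity and quasi-local functionals}

In place of a truncation we use a space of functionals that the flow
preserves. Fields are real and smooth, with polynomially bounded derivatives.
A monomial is an expression
\[
m_y[\theta]=\prod_{j\le r}\pa^{\alpha_j}\theta(y_j)
\prod_{j>r}e^{iq_j\theta(y_j)},\qquad |\alpha_j|\ge1,\quad q_j\in\mathbb R .
\]
It has $a=\sum|\alpha_j|$ derivatives and charge $q=\sum q_j$.

The space $\cA_q$ of \emph{quasi-local} functionals consists of finite sums of
integrals $\int d\mu(y)\,m_y$ of charge $q$. Here $\mu$ is a complex measure
with all absolute moments finite, and points may coincide. We put
\[
\cA=\bigoplus_{q\in\mathbb Z}\cA_q,\qquad
\cA'=\bigoplus_{q\in\mathbb Z+1/2}\cA_q .
\]
A family $F_t$ is called $O(\varphi(t))$ if it is represented by a fixed
finite list of monomials whose measures have all moments $O(\varphi(t))$.

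Actions lie in a larger space $\cB$. It is defined like $\cA$, but with the
weaker requirement
\[
\int(1+|y_1|)^{-M}(1+{\rm diam}\,y)^N\,d|\mu|<\infty
\quad\mbox{for some $M$ and all $N$.}
\]
Elements of $\cB$ are taken modulo constants. They are evaluated on Schwartz
fields, with the value at $\theta=0$ subtracted under the integral. By
dominated convergence, an element of $\cA$ that vanishes in $\cB$ is a
constant.

The operations in (\ref{pol}) act term by term. They multiply the measure by
coordinates, or by $\Gamma$ and its derivatives, and they add or remove field
factors. Thus $H$ and $P_\mu$ preserve $\cA_q$ and $\cB$, and the bracket
preserves $\cB$. Since $\Gamma$ decays, the bracket of a quasi-local
functional with an element of $\cB$ is quasi-local. Also $I\cA\subset\cB$.

These operations do not depend on how a functional is represented. Indeed, by
dominated convergence the functional derivatives of $F\in\cA_q$ can be paired
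with any smooth, polynomially bounded kernel. In $\cB$ the kernel must in
addition decay in one argument. The subtraction at $\theta=0$ supplies such a
factor, because
$G[\theta]-G[0]=\int_0^1d\kappa\,\pa_\kappa G[\kappa\theta]$.

We call $F\in\cA$ \emph{symmetric} if it is real, even in $\theta$, and
invariant under the symmetry group of the square. The bare density may be any
formal series without zeroth-order term in finitely many parameters, with
symmetric coefficients. This includes $V(\theta)+\hf Z(\theta)(\pa\theta)^2$
with arbitrary even trigonometric polynomials $V$ and $Z$, as well as terms
with more derivatives.

\section{Linearized solution}\label{sec:lin}

\paragraph{Spectrum.}
Let $\wick{F}=WF$ with $W=e^{-\Delta_C/2}$. On a monomial, $W^{\pm1}$ acts by
Wick's rule and multiplies the measure by polynomially bounded functions,
because $C$ grows only logarithmically. So $W$ is a bijection of $\cA_q$. A
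constant kernel gives $\Delta_1=-q^2$, and (\ref{C}) and (\ref{ids}) yield
\begin{equation}\label{HW}
H=W(\cD-2q^2)W^{-1}\quad\mbox{on }\cA_q .
\end{equation}

Now expand $m_{\kappa y}$ about $\kappa=0$ by Taylor's formula with integral
remainder. Each $\pa_\kappa$ adds one derivative of the field and one power of
$y$. Hence every $F\in\cA_q$ is the sum of a local polynomial at the origin
with $a<n$ and a remainder $R\in\cA_q$ built from monomials with $a\ge n$.
Since $e^{t\cD}m_y=e^{-at}m_{e^{-t}y}$, we have $e^{t\cD}R=O(e^{-nt})$. No
non-zero local polynomial with $a<n$ decays so fast, so the decomposition is
unique. For $\nu<n$ the operator $\cD+\nu$ is bijective on the remainders,
with inverse $-\int_0^\infty dt\,e^{t(\cD+\nu)}$.

Together with (\ref{HW}) this proves the following for every real $d$. Each of
the spaces $\cA_q$, $\cA$, $\cA'$ splits as
\begin{equation}\label{split}
N_d\oplus R_d,\qquad N_d=\ker(H+d),\qquad H+d\ \mbox{bijective on }R_d .
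\end{equation}
The space $N_d$ is spanned by the local Wick monomials of dimension
$2q^2+a=d$. As $R_d$ is the range of $H+d$, the splitting respects all
symmetries of $H$.

The symmetric part of $N_2$ is spanned by
\[
O_1=\frac1\pi\wick{\cos\theta(0)},\qquad
O_2=\frac1{16\pi}\wick{(\pa\theta(0))^2}.
\]
Symmetric operators of dimension 1 or 3 do not exist. Therefore, modulo
constants,
\begin{equation}\label{decay}
e^{t(H+2)}F=O(e^{-2t})\quad\mbox{for symmetric }F\in R_2 .
\end{equation}

\paragraph{Operator mixing.}
Consider formal series in some parameters, with coefficients in one of these
spaces. Let $X$ be a vector field in the parameters that vanishes to second
order at the origin. Let $\cL=H-X+\cL'$, where $\cL'$ commutes with
multiplication by the parameters and raises the order. We call a finite column
$\Phi$ of series a \emph{$d$-multiplet} if $(\cL+d)\Phi=\gamma'\Phi$, with a
matrix $\gamma'$ of series that vanishes at the origin.

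There is a basic multiplet $\Psi$, with $(\cL+d)\Psi=\gamma\Psi$, whose
zeroth order $\Psi_0$ is a basis of $N_d$ and whose higher orders lie in
$R_d$. Indeed, at order $n$ the combination $(H+d)\Psi_n-\gamma_n\Psi_0$ is
given by lower orders, and (\ref{split}) solves for $\Psi_n$ and $\gamma_n$.

Every $d$-multiplet has the form
\begin{equation}\label{mix}
\Phi=M\Psi,\qquad XM=M\gamma-\gamma'M .
\end{equation}
To see this, choose the matrix $M$ so that $\Xi=\Phi-M\Psi$ lies in $R_d$.
Then
\[
(\cL+d-\gamma')\Xi=J\Psi,\qquad J=XM-M\gamma+\gamma'M .
\]
At the lowest order at which $(\Xi,J)$ is non-zero this reads
$(H+d)\Xi_n=J_n\Psi_0$, which contradicts (\ref{split}). So $\Xi=0$ and $J=0$.

\section{Non-linear solution}\label{sec:non}

\paragraph{The invariant surface.}
We look for $F(u,w)=uO_1+wO_2+\dots$, with higher orders in $R_2$, and for a
vector field $X=X^u\pa_u+X^w\pa_w$ starting at second order, such that
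\begin{equation}\label{inv}
XF=(H+2)F-\hf\{F,IF\}.
\end{equation}
At order $n$ the combination $X^u_nO_1+X^w_nO_2-(H+2)F_n$ is symmetric and
given by lower orders. By (\ref{split}) there is exactly one solution. The
recursion preserves invariance under all rotations and reflections. The shift
$\theta\to\theta+\pi$ shows that $X^u$ is odd and $X^w$ is even in $u$.

Now solve (\ref{dens}) from any bare density, order by order by Duhamel's
formula. Write the solution as $F(c_t)+\Xi_t$, where $c_t=(u_t,w_t)$ is its
$N_2$ component and $\Xi_t\in R_2$. Subtracting (\ref{inv}) gives
\[
(\dot c-X(c))\cdot\pa_cF+\dot\Xi-(H+2)\Xi
=-\hf\big(\{\Xi,IF\}+\{F,I\Xi\}+\{\Xi,I\Xi\}\big).
\]
Project on $N_2$ and $R_2$. At each order, $\dot c-X(c)$ and
$\dot\Xi-(H+2)\Xi$ are sums of products of lower orders, and every product
contains $\Xi$. By (\ref{decay}) and induction, at each order $c_t$ is
polynomially bounded, while $\Xi_t$ (modulo constants) and $\dot c-X(c)$ are
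$O((1+t)^Ne^{-2t})$ for some $N$. The recursion
$\tilde c=c+\int_t^\infty[\dot c-X(\tilde c)]\,dt'$ then defines an exact
solution of $\dot{\tilde c}=X(\tilde c)$ that differs from $c$ by terms of the
same size. So every trajectory approaches a trajectory on the surface.

\paragraph{The Gaussian line.}
At $u=0$ the recursion produces a quadratic polynomial $F^{(0)}$ in the
derivatives of $\theta$. Write
$S_0=IF^{(0)}=\hf\int_p\sigma(p)|\theta_p|^2$, where
$\sigma=wp^2/8\pi+O(|p|^3)$. Equation (\ref{inv}) implies
\[
X^w(0,w)\,\pa_w\sigma=(2-p\cdot\pa_p)\sigma-\hat\Gamma\sigma^2 .
\]
The terms of order $p^2$ give $X^w(0,w)=0$. The remaining equation fixes
$\sigma$ order by order in $w$, and it is solved by
\begin{equation}\label{sigma}
\sigma=\frac{wp^2}{8\pi}\,\hat g,\qquad
\hat g=\frac1{1+w-wK(p^2)},\qquad
p\cdot\pa_p\hat g=-\hat\Gamma\sigma\hat g .
\end{equation}
The full propagator behaves as $8\pi/[(1+w)p^2]$ at small $p$, so
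$8\pi/\beta^2=1+w$. This completes the proof of (A).

Let $L=H-\{S_0,\cdot\}$, $\vartheta=g*\theta$ and
$\Phi_q=e^{iq\vartheta(0)}$. Since $\hat g(0)=1$, each order in $w$ of
$\vartheta(0)-\theta(0)$ is an integral of $\pa\theta$ along segments. Hence
$\Phi_q$ is a series with coefficients in $\cA_q$. The last identity in
(\ref{sigma}) says that $\cD\vartheta(0)=\{S_0,\vartheta(0)\}$. Moreover
\[
\int_p\hat\Gamma\hat g^2=4\int_0^1\frac{dK}{(1+w-wK)^2}=\frac4{1+w}.
\]
Consequently
\begin{equation}\label{eig}
L\Phi_q=-\frac{2q^2}{1+w}\,\Phi_q,\qquad LP_\mu=P_\mu(L-1).
\end{equation}

\paragraph{First order in $u$.}
Let $F=F^{(0)}+uF^{(1)}+O(u^2)$ and $\lambda(w)=\pa_uX^u(0,w)$. Put
$J_x=\{\tau_{-x}F^{(0)},F^{(1)}\}$. The terms of (\ref{inv}) linear in $u$
are
\[
(L+2-\lambda)F^{(1)}=\hf\int d^2x\,(\tau_x-1)J_x=P_\mu G_\mu,\qquad
G_\mu=\hf\int d^2x\,x_\mu\!\int_0^1\!d\kappa\,\tau_{\kappa x}J_x .
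\]
Here $G_\mu$ is quasi-local and of order $w$. Take the component of charge 1.
On $\cA_1$ the operator $H+1$ is bijective, so $(L+1-\lambda)Y_\mu=G_\mu$ has
a solution. Then $F^{(1)}-P_\mu Y_\mu$ is an eigenvector of $L$ with
eigenvalue $\lambda-2$ and non-zero leading term. As $N_2\cap\cA_1$ is
one-dimensional, (\ref{mix}) shows that this eigenvector is a multiple of
$\Phi_1$. Therefore
\begin{equation}\label{lam}
\lambda(w)=\frac{2w}{1+w}.
\end{equation}

It also follows that $IF^{(1)}$ is proportional to $\int\cos\vartheta$.
Expanding $\vartheta=\theta-wK'(0)\pa^2\theta+\dots$ gives, to first order in
$u$ and all orders in $w$,
\begin{equation}\label{Z}
Z(\theta)={\rm const}-2wK'(0)\,V(\theta).
\end{equation}
Thus the field-dependent wave-function renormalization is in general non-zero
on the surface, but it is not an independent coupling.

\paragraph{Second order in $u$.}
The neutral part of $-\hf\{O_1,IO_1\}$ is
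\[
-\frac1{4\pi^2}\int d^2x\,\Gamma e^{C}\wick{\cos(\theta(x)-\theta(0))}.
\]
Its component along $N_2$ is $\pi^{-1}O_2\int d^2x\,|x|^2\Gamma e^C$. By
(\ref{C}) the radial integrand is a total derivative, and
\begin{equation}\label{one}
\int d^2x\,|x|^2\,\Gamma e^{C}=2\pi\big[r^4e^{C(r)}\big]_0^\infty=2\pi,
\qquad X^w=2u^2+\mbox{higher orders}.
\end{equation}

\section{The RG invariant}\label{sec:inv}

\paragraph{The action around a vortex.}
Identify the plane with $\mathbb C$. Choose a smooth real function $\chi$ with
$\chi(\bar z)=\chi(z)$, equal to 1 for $|z-1|\le\frac12$ and to 0 for
$|z-1|\ge\frac34$. For $|x|\ge1$ put
\[
\psi_x(y)=2\arg x+2\chi(y/x)\,{\rm Arg}(y/x).
\]
This is a smooth function of $y$ with bounded derivatives, defined up to a
constant in $4\pi\mathbb Z$. It equals a branch of $2\arg y$ on the disc
$|y-x|\le|x|/2$. Let $\eta$ be smooth and radial, equal to 0 for $|x|\le1$ and
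to 1 for $|x|\ge2$. For $F\in\cA$ define
\begin{equation}\label{lift}
F_x[\theta]=(\tau_xF)[\theta+\psi_x],\qquad
I_vF=\int d^2x\,\big[\eta F_x+(1-\eta)\tau_xF\big]\in\cB .
\end{equation}
Periodicity makes $F_x$ independent of the branch. We also introduce
\[
A_\mu=\hf\epsilon_{\mu\nu}\pa_\nu C,\qquad
\tP_\mu=P_\mu+\int d^2y\,A_\mu(y)\frac{\delta}{\delta\theta(y)},\qquad
\ell_\mu=\hf\epsilon_{\mu\nu}\pa_\nu\theta(0),
\]
with $\epsilon_{12}=1$. The field $A_\mu$ is smooth, and
$A_\mu-\pa_\mu(2\arg y)$ decreases rapidly at infinity. The operator
$\tP_\mu+\ell_\mu$ represents the derivative of a vortex with respect to its
position.

Writing $\simeq$ for equality modulo $\cA$, we claim that
\begin{equation}\label{three}
HI_vF\simeq I_v(H+2)F,\qquad \{I_vF,I_vG\}\simeq I_v\{F,IG\},\qquad
\tP_\mu I_vF\simeq0 .
\end{equation}
The proof uses one observation. Let $\mu$ have all moments finite and let
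$h(x,y)$ be bounded. Suppose $h$ decreases rapidly in $x$, uniformly on the
\emph{far region} $|x|\ge8(1+\max|y_j|)$. Then
$\int d^2x\int d\mu(y)\,h(x,y)\,m_{x+y}$ is quasi-local, because outside the
far region the powers of $|x|$ are controlled by the moments of $\mu$.

For the first relation, note that $\Delta_\Gamma$ commutes with shifts of the
field and that $\psi_{\kappa x}(\kappa y)=\psi_x(y)$ for $\kappa>0$. Hence
$HF_x=(HF)_x-x\cdot\pa_xF_x$. Integrate by parts in $x$. The term with
$\pa\eta$ is quasi-local. There is no boundary term, since
$F_x[\theta]-F_x[0]$ decreases rapidly for Schwartz fields.

For the second relation, write both sides as integrals over the positions
$x,x'$ of the two densities. The factor $\Gamma$ gives all moments to the
measure of the relative variables, which now include $x'-x$. In the far region
$\eta(x)=\eta(x')=1$, and $\psi_x=\psi_{x'}$ modulo $4\pi$ near all points
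involved. So the two integrands coincide there.

For the third relation, $\tP_\mu F_x-\pa F_x/\pa x_\mu$ is the derivative of
$F_x$ in the direction
\[
A_\mu(y)-\Big(\frac{\pa}{\pa x_\mu}+\frac{\pa}{\pa y_\mu}\Big)\psi_x(y).
\]
This function is bounded with its derivatives. In the far region it equals
$A_\mu-\pa_\mu(2\arg y)$ and so decreases rapidly. Finally
$\int\eta\,\pa F_x/\pa x_\mu=-\int(\pa_\mu\eta)F_x$ is quasi-local. This
proves (\ref{three}).

\paragraph{Flow and derivative of vortex operators.}
Let $U=I_vF(u,w)$ and $\hat H=H-X$. By (\ref{inv}) and (\ref{three}), the
series
\[
E=-\hat HU+\hf\{U,U\},\qquad B_\mu=\tP_\mu U
\]
have coefficients in $\cA$. They are defined up to additive constants, which
we take to vanish at zeroth order. On quasi-local functionals of any charge
define
\begin{equation}\label{LT}
\cL=\hat H-\{U,\cdot\}+E,\qquad T_\mu=\tP_\mu+\ell_\mu-B_\mu .
\end{equation}
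These are $\hat H$ and $\tP_\mu+\ell_\mu$ conjugated by $e^{-U}$. Since $U$ is
defined only modulo constants, we check their commutator directly.

From $x\cdot\pa A_\mu=-A_\mu+\hf\epsilon_{\mu\nu}\pa_\nu\Gamma$ and
(\ref{ids}) we get
\[
[\hat H,\tP_\mu]=-\tP_\mu-\{\ell_\mu,\cdot\},\qquad
[\hat H,\ell_\mu]=-\ell_\mu+\{\ell_\mu,\cdot\}.
\]
Also $\tP_\mu$ is a derivation of the bracket. It follows that
$[\cL,T_\mu]+T_\mu$ is the operator of multiplication by
\[
c_\mu=-\hat HB_\mu-B_\mu-\{\ell_\mu,U\}+\{B_\mu,U\}-\tP_\mu E .
\]
On the other hand, the definition of $E$ gives in $\cB$
\[
\tP_\mu E=-\hat HB_\mu+[\hat H,\tP_\mu]U+\{B_\mu,U\}
=-\hat HB_\mu-B_\mu-\{\ell_\mu,U\}+\{B_\mu,U\}.
\]
So $c_\mu$ does not depend on the field. Adding $(1-X)^{-1}c_\mu$ to the
constant in $B_\mu$ removes it, and we obtain
\begin{equation}\label{comm}
\cL\,T_\mu=T_\mu(\cL-1).
\end{equation}

Now conjugate $\cL$ and $T_\mu$ by $e^{is\theta(0)}$. This gives
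\[
\cL^s=\cL+is\{\theta(0),\cdot\}-is\{\theta(0),U\}-2s^2,\qquad
T^s_\mu=T_\mu+is\,\pa_\mu\theta(0).
\]
Both operators act on $\cA'$, are polynomial in $s$, and satisfy
(\ref{comm}). We may therefore treat $s$ as a third formal parameter, with
$Xs=0$, and apply Section~\ref{sec:lin} to $\cL^s$.

In $\cA'$ the space $N_{1/2}$ is spanned by the two operators
$\wick{e^{\pm i\theta/2}}$. The space $N_{3/2}$ is spanned by the four
operators $\wick{\pa_\nu\theta\,e^{\pm i\theta/2}}$. Let $\Psi^{1/2}$ and
$\Psi^{3/2}$ be the basic multiplets, with matrices $\gamma_{1/2}$ and
$\gamma_{3/2}$. By (\ref{comm}) the four series $T^s_\mu\Psi^{1/2}_\pm$ form
a $\frac32$-multiplet, whose matrix consists of two copies of $\gamma_{1/2}$.
By (\ref{mix}),
\[
T^s\Psi^{1/2}=M(u,w,s)\,\Psi^{3/2}
\]
with a \emph{square} matrix $M$ of size four. Jacobi's formula and (\ref{mix})
give
\begin{equation}\label{det}
X\det M=({\rm tr}\,\gamma_{3/2}-2\,{\rm tr}\,\gamma_{1/2})\det M .
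\end{equation}

\paragraph{The determinant on the Gaussian line.}
The vector field $X$ vanishes at $u=0$, so all the above equations can be
restricted to that line. There $F^{(0)}$ is quadratic, and $U$ equals $S_0$
plus a linear functional of $\theta$. By the symmetries of $F^{(0)}$, $\eta$
and $\psi_x$, this linear functional is invariant under rotations and odd
under reflections. A rotation-invariant linear functional depends only on the
angular average of $\theta$, so it must vanish. Thus $U=S_0$ and $E$ is a
constant, which we choose to be zero. Hence $\cL=L$ at $u=0$.

From (\ref{sigma}) we get
$B_\mu=-\hf w\,\epsilon_{\mu\nu}\,\pa_\nu(\rho*\vartheta)(0)+{\rm const}$.
Since $1+wK\hat g=(1+w)\hat g$,
\[
\ell_\mu-B_\mu=\hf(1+w)\,\epsilon_{\mu\nu}\pa_\nu\vartheta(0)+c'_\mu(w).
\]
Also $\int A_\mu g=0$ by parity. Therefore
\begin{equation}\label{TPhi}
T_\mu\Phi_q=\big[iq\,\delta_{\mu\nu}+\hf(1+w)\epsilon_{\mu\nu}\big]\,
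\pa_\nu\vartheta(0)\,\Phi_q+c'_\mu\Phi_q .
\end{equation}
By (\ref{eig}) and (\ref{comm}), both $T_\mu\Phi_q$ and
$iq\,\pa_\nu\vartheta(0)\Phi_q=P_\nu\Phi_q$ are eigenvectors of $L$, with
eigenvalue one less than that of $\Phi_q$. This forces $c'_\mu=0$.

Take $q=s\pm\hf$ and multiply $\Phi_q$ and $\pa_\nu\vartheta(0)\Phi_q$ by
$e^{-is\theta(0)}$. The results are a $\hf$-multiplet and a
$\frac32$-multiplet of $\cL^s$. Their zeroth orders are bases of $N_{1/2}$ and
$N_{3/2}$, so by (\ref{mix}) they differ from the basic multiplets by
invertible matrices. Call a series with non-zero constant term a unit. Then
(\ref{TPhi}) gives
\begin{equation}\label{det0}
\det M(0,w,s)={\rm unit}\cdot\prod_\pm\Big[\frac{(1+w)^2}4-(s\pm\hf)^2\Big]
={\rm unit}\cdot\Big(s^2-\frac{w^2}4\Big).
\end{equation}

\paragraph{The first integral.}
By (\ref{det0}), $\det M(0,0,s)$ vanishes exactly to second order in $s$. The
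Weierstrass preparation theorem for formal series gives a unique factorization
\[
\det M={\rm unit}\cdot\Pi,\qquad \Pi=s^2+\pi_1(u,w)\,s+\pi_0(u,w),
\]
with $\pi_0,\pi_1$ vanishing at the origin. By (\ref{det}), $X\Pi$ is a
multiple of $\Pi$. But $X\Pi=(X\pi_1)s+X\pi_0$ has degree less than two in
$s$. Uniqueness in the Weierstrass division theorem gives $X\Pi=0$.

Equation (\ref{det0}) shows that $\pi_0(0,w)=-w^2/4$. Let $Q$ be the real part
of $-4\pi_0$, symmetrized in $u$. Since $X$ is real and commutes with
$u\to-u$,
\begin{equation}\label{Q}
XQ=0,\qquad Q(0,w)=w^2 .
\end{equation}
This proves (B).

\section{Comparison to the Coulomb gas}

\paragraph{Zamolodchikov's flow.}
Let $X$ be any formal vector field that commutes with $u\to-u$, vanishes at
$u=0$, and satisfies (\ref{lam}), (\ref{one}) and (\ref{Q}) with $Q$ even in
$u$. We show that it can be brought to the form (\ref{Zam}).

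Write $Q=w^2-u^2h(u^2,w)$. The cubic terms of $XQ=0$ give $h(0,0)=1$, so
$u_1=u\sqrt h$ is a new coupling and $Q=w^2-u_1^2$. Conservation of $Q$
implies
\[
X=G(u_1^2,w)\,\big(u_1w\,\pa_{u_1}+u_1^2\,\pa_w\big),
\]
and (\ref{lam}) gives $G(0,w)=2/(1+w)$. Let $X_0$ be the vector field
(\ref{Zam}) in the variables $(u_1,w)$. Then
\[
X=\Big(1+\frac{2u_1^2}{1+w}\,r\Big)^{-1}X_0
\]
for some series $r$ in $u_1^2$ and $w$. Regard $r$ as a series in $Q$ and $w$,
and put $\Theta=\int_0^wr\,dw'$ at fixed $Q$. Then $X=X_0/(1+X_0\Theta)$.

Now move each point $c$ along the flow of $X_0$ for the time $\Theta(c)$. This
defines a formal change of couplings that is tangent to the identity, commutes
with $u\to-u$, and fixes the line $u=0$. By the chain rule its differential
maps $X_0$ at $c$ to $(1+X_0\Theta)(c)$ times $X_0$ at the image point. So it
maps $X$ to $X_0$, which proves (C). In particular, the flows obtained with
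any two regulators differ only by a change of couplings.

\paragraph{The canonical form.}
Suppose that a change of couplings commuting with $u\to-u$ brings $X$ to the
form (\ref{PV}). It preserves the Gaussian line and the eigenvalue $\lambda$,
so $v=-2w/(1+w)$ on that line. The flow (\ref{PV}) conserves
\[
\cQ=\tilde u^2-\mathcal F(v),\qquad
\mathcal F(v)=\int_0^v\frac{2v'\,dv'}{1+v'f(v'^2)} .
\]
Every even first integral is a series in $Q$, because $X=u_1^2G\,\pa_w$ in the
variables $(Q,w)$. Hence $\mathcal F$ is even in $w$.

Introduce $\zeta=v^{-1}+\hf=-1/(2w)$ and the Laurent series
$Y(\zeta)=v^{-3}[1+vf(v^2)]$ in $1/\zeta$. Then
$d\mathcal F=-2\,d\zeta/Y$, so $Y$ is odd. The even part of $1+vf(v^2)$ equals
1. With $z=1/v$ and $Y$ odd, this condition reads
\[
Y(z+\hf)+Y(z-\hf)=2z^3 .
\]
The homogeneous equation has no non-zero solution, as its leading term shows.
The unique solution is $Y=\zeta^3-\frac34\zeta$, that is,
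\begin{equation}\label{f}
\boxed{\;1+vf(v^2)=1+\tfrac32\,v-\tfrac14\,v^3 .\;}
\end{equation}

Conversely, with this $f$ one finds $\mathcal F=-\frac43\ln(1-3w^2)$, where
$w=-v/(2+v)$. In the variables $u=\tilde u/2$ and $w$, the flow (\ref{PV})
then satisfies (\ref{lam}), (\ref{one}) and (\ref{Q}), with
\begin{equation}\label{QQ}
Q=\tfrac13\big(1-e^{3\cQ/4}\big).
\end{equation}
By the preceding paragraph it is equivalent to (\ref{Zam}), and hence to $X$.
This proves (D).

\paragraph{Earlier results.}
The two-loop equations \cite{AGG,BH}, in the variables of \cite{PV} with
$\beta^2=8\pi(1+\delta)$, are
\[
\dot\alpha=-2\alpha\delta-\tfrac5{64}\alpha^3,\qquad
\dot\delta=-\tfrac1{32}\alpha^2+\tfrac1{16}\alpha^2\delta .
\]
To this order they conserve
$\delta^2-2\delta^3-\frac1{64}\alpha^2(1-5\delta)$. At $\alpha=0$ this is the
expansion of $w^2=\delta^2/(1+\delta)^2$, as (\ref{Q}) requires. The value
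$b_0=3/2$ was not used in deriving (\ref{f}), so it provides an independent
check.

The level-one flow conjectured in \cite{GLM}, as written in \cite{LRS}, has
\[
\lambda=-\frac{4g_\parallel}{1-g_\parallel},\qquad
\dot g_\parallel=-4g_\perp^2+\dots,
\]
and it conserves
$(g_\parallel^2-g_\perp^2)/[(1+g_\parallel)^2(1-g_\perp^2)]$. With
$u=2g_\perp$ and $w=-2g_\parallel/(1+g_\parallel)$ it satisfies (\ref{lam}),
(\ref{one}) and (\ref{Q}). That conjecture is therefore correct to all orders
for $U(1)$-symmetric perturbations of $SU(2)_1$, up to a change of couplings.

In \cite{NSJS} the flow of the wave-function renormalization was proportional
to $K''(0)$. This is what (\ref{one}) becomes if $e^{C(x)}$ is replaced by a
constant, since $\int d^2x\,|x|^2\Gamma=64\pi K''(0)$. The $x$-dependence of
$e^C$ comes from loops of vertices with higher derivatives. These vertices are
irrelevant, but they feed the marginal couplings, and dropping them causes the
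regulator dependence found there.

\paragraph{Critical behaviour.}
The following consequences assume, as in \cite{PV}, that the $XY$ model is
described by this flow with couplings that are regular in the temperature $T$.

Below $T_c$ the flow ends at $\bar w=-\sqrt Q$. The spin correlation exponent
is $\eta_{XY}=(1+\bar w)/4$, so $(1-4\eta_{XY})^2=Q$ is regular in $T$. The
expansion of $\frac14-\eta_{XY}$ therefore contains only odd powers of
$\sqrt{T_c-T}$.

Above $T_c$ we integrate $dt=(1+\bar w)\,d\bar w/[2(\bar w^2-Q)]$ between
fixed small values of $\bar w$ of opposite signs. With (\ref{QQ}) this gives
\[
\ln\xi=\frac{\pi}{2\sqrt{-Q}}+\mbox{regular},\qquad
\frac{\pi}{2\sqrt{-Q}}=\frac{\pi\sqrt3}{2\sqrt{e^{3\cQ/4}-1}}
=\frac{\pi}{\sqrt\cQ}\Big(1-\frac{3\cQ}{16}+\frac{3\cQ^2}{512}+\dots\Big).
\]
The first two coefficients agree with those obtained in \cite{PV}. The closed
form determines all the others.

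\section{Summary}

We have determined the non-linear Polchinski flow of the periodic scalar field
near the Coleman point, with no truncation of the gradient expansion. At every
order, the field-dependent wave-function renormalization and all other
irrelevant couplings become functions of $u$ and $w$, up to corrections of
size $(k/\Lambda)^2$ times logarithms. The regulator enters these functions,
as (\ref{Z}) shows, but it affects the flow of $u$ and $w$ only through a
change of coordinates.

The scheme-independent content of the flow is the invariant (\ref{Q}). It
establishes the proposed equations (\ref{Zam}) to all orders and fixes every
universal coefficient of the canonical form through (\ref{f}). For imaginary
$u$ it gives the relation
$8\pi/\beta^2_{\rm UV}+8\pi/\beta^2_{\rm IR}=2$ between the ends of the
massless flow, previously obtained from exactly solved models
\cite{Nie,FSZ}.

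The results are identities between formal power series. We have not shown that
the series converge, and they do not describe the massive phase at strong
coupling. Regulators that decay only as a power are not covered.

\end{document}
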